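\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CC}{\underline{\mathbb C}}
\newcommand{\U}{{\mathrm U}}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\p}{{\perp}}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the formula for harmonic $2$-spheres]
{A short proof of the explicit formula for harmonic $2$-spheres in the unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}


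\begin{abstract}
Ferreira, Sim\~oes and Wood expressed every harmonic map of finite uniton number from a Riemann surface to $\U(n)$ through meromorphic functions, their derivatives and orthogonal projections. We give a short proof of their theorem, including the bound $n-1$ on the number of factors. After a M\"obius change of the spectral parameter, their formula is the constant term of a product. Harmonicity then comes from the product rule, and the converse from division of matrix polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

K.~Uhlenbeck \cite{Uhl} proved that a harmonic map from the $2$-sphere to $\U(n)$ is, up to a constant, a product of at most $n-1$ factors called \emph{unitons}. In \cite{FSW}, M.~J.~Ferreira, B.~A.~Sim\~oes and J.~C.~Wood found a formula for such factors in terms of unconstrained meromorphic data; it is restated as Theorem~\ref{thm:main} below. They verify the uniton equations by nested inductions on sums of products of projections. For the converse, they factorize the map into unitons obeying a covering condition, build the data one row at a time, and appeal to Uhlenbeck's normalization theorem and her bound on the uniton number.

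The shortest other route known to us is that of M.~Svensson and Wood \cite{SvWo}, who obtain formulae for a large class of factorizations from G.~Segal's Grassmannian model \cite{Seg}. It uses the correspondence between loops and shift-invariant subspaces, and that between factorizations and filtrations. The unitons then appear in terms of the Fourier coefficients of an extended solution. To arrive at Theorem~\ref{thm:main}, one still has to convert these by binomial identities, as in \cite[Lemma~4.2]{FSW}, and to quote Uhlenbeck's bound.

Our proof uses no covering condition, neither correspondence and no binomial identity, and it proves the bound. In Section~\ref{sec:formula}, we replace the spectral parameter $\la$ by $\mu=\la/(1-\la)$ and collect the data into a polynomial $h$ in $\mu$. The vectors in the formula become the constant terms of $\Phi_i^{-1}(\mu\pa)^kh$, where $\Phi_i$ is the product of the factors already found. In Section~\ref{sec:build}, we show that the formula gives harmonic maps; the product rule (Lemma~\ref{lem:key}) replaces all the calculations of \cite[\S2B]{FSW}. In Section~\ref{sec:all}, we attach to a polynomial extended solution a single $n\times n$ matrix $h$, which gives all the data at once. The same matrix bounds the degree by $n-1$. Section~\ref{sec:compare} contains comparisons which are not needed for the proof.

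Several of the ideas have earlier sources. Up to a constant, $\mu$ is the parameter in which B.~Dai and C.-L.~Terng \cite[\S5]{DaTe} expand their Ward solitons, and they too apply a partial product to a polynomial of data. With $\la$ in place of $\mu$, Lemma~\ref{lem:key} is a form of Segal's equations, cf.\ \cite[\S3]{SvWo}, and the removal of negative powers in Proposition~\ref{prop:build} occurs in \cite[Proposition~4.4]{FSW}. The bundle in Lemma~\ref{lem:data} is a truncation of Segal's model, and $h$ plays the role of a complex extended solution as discussed by M.~Guest \cite{Gu}. The division in Proposition~\ref{prop:recover} is the classical extraction of a Blaschke--Potapov factor, cf.\ \cite{APW}. Proposition~\ref{prop:bound} combines Uhlenbeck's normalizing move with a count of ranks in the manner of Segal. Our contribution is to see that, in the parameter $\mu$, these give the theorem of \cite{FSW} directly.

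For maps of finite uniton number, we quote only the two standard facts on holomorphic bundles in Notation~\ref{notn}(iii). Both \cite{FSW} and \cite{SvWo} cite Uhlenbeck's theorem that harmonic $2$-spheres have finite uniton number; for completeness, its proof is recalled in \S\ref{sec:all}C.

\section{The formula and its generating function}\label{sec:formula}

Throughout, $M$ is a connected Riemann surface, not necessarily compact, and $\CC^n=M\times\C^n$ carries the standard Hermitian metric. In a local coordinate $z$ we write $\pa=\pa/\pa z$, $\dbar=\pa/\pa\bar z$ and $H^{(k)}=\pa^kH$. We shall prove the following result; its notation is explained after the statement.

\begin{thm}[{\cite[Theorem 1.1]{FSW}}]\label{thm:main}
Let $0\le r\le n-1$ and $\phi_0\in\U(n)$, and let $H_{s,j}$ $(0\le s\le r-1,\ 1\le j\le n)$ be meromorphic functions on $M$ with values in $\C^n$. For $i=0,\dots,r-1$ in turn, let $\al_{i+1}\subseteq\CC^n$ be the subbundle spanned by
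\begin{equation}\label{K}
K^{(k)}_{i,j}=\sum_{s=k}^{i}C^i_sH^{(k)}_{s-k,j}
\qquad(0\le k\le i,\ 1\le j\le n).
\end{equation}
Then
\begin{equation}\label{fact}
\phi=\phi_0(\pi_1-\pi_1^\p)\cdots(\pi_r-\pi_r^\p)
\end{equation}
is a harmonic map from $M$ to $\U(n)$.

Conversely, every harmonic map $M\to\U(n)$ of finite uniton number arises from such data, as does every harmonic map $S^2\to\U(n)$.
\end{thm}

\begin{notn}\label{notn}
(i) The orthogonal projection onto $\al_i$ is $\pi_i$, and $\pi_i^\p=I-\pi_i$. Finite uniton number is defined in \S\ref{sec:build}A.

(ii) We put $C^i_0=I$ and, for $1\le s\le i$,
\[
C^i_s=\sum_{1\le i_1<\dots<i_s\le i}\pi_{i_s}^\p\cdots\pi_{i_1}^\p .
\]
For $k>i$ the sum in \eqref{K} is empty, and $K^{(k)}_{i,j}=0$.

(iii) \emph{Generically} means outside a closed discrete subset of $M$. We use two standard facts.
\begin{itemize}
\item[(a)] If $B\,d\bar z$ is a smooth matrix-valued $(0,1)$-form on $M$, then the trivial bundle has a holomorphic structure whose local holomorphic sections are the solutions of $(\dbar+B)\sigma=0$; see \cite{KoMa}.
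\item[(b)] Finitely many meromorphic sections of a holomorphic bundle over $M$ generically span the fibres of a unique holomorphic subbundle; cf.\ \cite[Proposition~2.2]{BuWo}. (Near any point, divide the exterior product of a maximal independent subfamily by a suitable power of the coordinate.) Applied locally, this shows that the image of a holomorphic bundle map agrees generically with a holomorphic subbundle.
\end{itemize}
As in \cite{FSW}, the spans in the theorem are meant generically. We shall prove that they define smooth subbundles on all of $M$ which do not depend on the local coordinate.
\end{notn}

For $\la\in S^1$, set
\begin{equation}\label{Phi}
\Phi_0=I,\qquad
\Phi_i=(\pi_1+\la\pi_1^\p)\cdots(\pi_i+\la\pi_i^\p),
\end{equation}
so that \eqref{fact} reads $\phi=\phi_0\Phi_r(-1)$. We introduce the parameter
\[
\mu=\frac{\la}{1-\la}\,,\qquad\text{so that}\qquad
\la^{-1}=1+\mu^{-1},\qquad 1-\la=\frac1{1+\mu}\,.
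\]
Note that $\mu=0$ corresponds to $\la=0$. The inverse of $\pi_i+\la\pi_i^\p$ is $I+\mu^{-1}\pi_i^\p$. Therefore
\begin{equation}\label{gen}
\Phi_i^{-1}=(I+\mu^{-1}\pi_i^\p)\cdots(I+\mu^{-1}\pi_1^\p)
=\sum_{s=0}^i\mu^{-s}C^i_s .
\end{equation}

By a \emph{meromorphic polynomial} we mean a polynomial in $\mu$ whose coefficients are vector- or matrix-valued meromorphic functions. Let
\[
h_j=H_{0,j}+\mu H_{1,j}+\dots+\mu^{r-1}H_{r-1,j}+\cdots
\]
be any meromorphic polynomial whose first $r$ coefficients form the $j$th column of the data. Multiplying out, we find that, for $0\le i<r$ and all $k\ge0$,
\begin{equation}\label{const}
K^{(k)}_{i,j}\ \text{ is the coefficient of $\mu^0$ in }\
\Phi_i^{-1}\mu^kh_j^{(k)} .
\end{equation}

\begin{exm}
The bundle $\al_1$ is spanned by the $H_{0,j}$, so $\pi_1^\p H_{0,j}=0$. Hence
\begin{align*}
\Phi_1^{-1}h_j&=H_{0,j}+\pi_1^\p H_{1,j}+O(\mu),\\
\Phi_1^{-1}\mu h_j^{(1)}&=\pi_1^\p H^{(1)}_{0,j}+O(\mu).
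\end{align*}
The constant terms span $\al_2$, and no negative power of $\mu$ occurs. We shall see that this persists at every step.
\end{exm}

\section{From meromorphic data to harmonic maps}\label{sec:build}

A. \emph{Unitons and extended solutions}

\medskip

This subsection recalls, with proofs, what we need from \cite{Uhl}. For a smooth map $\phi:M\to\U(n)$, put
\[
A=\tfrac12\phi^{-1}\pa\phi,\qquad
B=\tfrac12\phi^{-1}\dbar\phi=-A^*,\qquad D=\dbar+B .
\]
We write $(\CC^n,D)$ for the holomorphic bundle given by fact (a). The harmonic map equation is $\dbar A+\pa B=0$. Every smooth map satisfies $\dbar A-\pa B=2[A,B]$, so $\phi$ is harmonic if and only if
\begin{equation}\label{harm}
\dbar A=[A,B]=-\pa B .
\end{equation}

An \emph{extended solution} is a smooth family of maps $\Phi(\la):M\to\U(n)$, $\la\in S^1$, such that $\Phi(1)=I$ and
\begin{equation}\label{ext}
\pa\Phi=(1-\la^{-1})\Phi A,\qquad \dbar\Phi=(1-\la)\Phi B,
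\end{equation}
with $A$ and $B=-A^*$ independent of $\la$. By unitarity, the first equation implies the second. Putting $\la=-1$ shows that $A$ and $B$ belong to the maps $\phi=\phi_0\Phi(-1)$, $\phi_0\in\U(n)$, and we call $\Phi$ an extended solution \emph{for} any of these.

The product of $1-\la^{-1}$ and $1-\la$ equals their sum. So the integrability condition of \eqref{ext} is
\[
(1-\la^{-1})\bigl(\dbar A-[A,B]\bigr)=(1-\la)\bigl(\pa B+[A,B]\bigr),
\]
which holds for all $\la$ exactly when \eqref{harm} does. In particular, \emph{a map with an extended solution is harmonic}. In terms of $\mu$, the equations \eqref{ext} are
\begin{equation}\label{ext-mu}
\mu\,\pa(\Phi^{-1})=A\Phi^{-1},\qquad
(1+\mu)\,\dbar(\Phi^{-1})=-B\Phi^{-1}.
\end{equation}

A \emph{uniton} for $\phi$, or for $\Phi$, is a holomorphic subbundle of $(\CC^n,D)$ which $A$ maps into itself. A map has \emph{finite uniton number} if it is a product \eqref{fact}, of any length, in which each $\al_i$ is a uniton for the product of the preceding factors.

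\begin{lem}[\cite{Uhl}]\label{lem:add}
If $\pi$ is the orthogonal projection onto a uniton for an extended solution $\Phi$, then $\wt\Phi=\Phi(\pi+\la\pi^\p)$ is an extended solution.
\end{lem}

\begin{proof}
The uniton conditions say that $\pi^\p A\pi=0$ and $\pi^\p(\dbar\pi+B\pi)=0$. The adjoint of the second is $(\pa\pi)\pi^\p=\pi A\pi^\p$. Hence $\wt A=A-\pa\pi$ satisfies $\wt A\pi^\p=\pi^\p A\pi^\p=\pi^\p A$. Differentiating $\wt\Phi^{-1}=(I+\mu^{-1}\pi^\p)\Phi^{-1}$ now gives
\[
\mu\,\pa(\wt\Phi^{-1})=(\wt A+\mu^{-1}\pi^\p A)\Phi^{-1}=\wt A\,\wt\Phi^{-1}.
\qedhere
\]
\end{proof}

Thus a map of finite uniton number has a \emph{polynomial} extended solution
\begin{equation}\label{poly}
\Phi=T_0+\la T_1+\dots+\la^rT_r .
\end{equation}
For any such solution, $\Phi^{-1}=\sum_s(1+\mu^{-1})^sT_s^*$ is a polynomial in $\mu^{-1}$ of degree at most $r$, in which $\mu^{-r}$ has coefficient $T_r^*$.

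\bigskip

B. \emph{Division by an extended solution}

\begin{defn}
Let $\Phi$ be a polynomial extended solution and $h$ a meromorphic polynomial on an open subset of $M$. We say that $\Phi$ \emph{divides} $h$ if the Laurent polynomial $\Phi^{-1}h$ has no negative powers of $\mu$. Its value at $\mu=0$ is then denoted by $K_\Phi(h)$.
\end{defn}

\begin{lem}\label{lem:key}
Suppose that $\Phi$ divides $h$. Then

{\rm(i)} $\Phi$ divides $\mu^kh^{(k)}$ for all $k\ge0$, and $K_\Phi(\mu^kh^{(k)})=(-A)^kK_\Phi(h)$;

{\rm(ii)} each column of $K_\Phi(h)$ is a meromorphic section of $(\CC^n,D)$.
\end{lem}

\begin{proof}
Put $g=\Phi^{-1}h$, a polynomial in $\mu$. Away from the poles of $h$, the product rule and \eqref{ext-mu} give
\[
\Phi^{-1}\mu\,\pa h=\mu\,\pa g-Ag,\qquad (1+\mu)\,\dbar g+Bg=0 .
\]
The first identity proves (i) for $k=1$, and so for all $k$ by iteration. At $\mu=0$, the second reads $DK_\Phi(h)=0$. Near a pole $z=0$ of $h$, apply this to $z^Nh$ with $N$ large; this proves (ii).
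\end{proof}

The first half of Theorem~\ref{thm:main} follows, with no restriction on the size of the array.

\begin{prop}\label{prop:build}
For any array $(H_{s,j})$ with $r$ rows and finitely many columns, the vectors \eqref{K} define subbundles $\al_1,\dots,\al_r$ of\/ $\CC^n$, and each $\Phi_i$ is an extended solution which divides every $h_j$. In particular, the map \eqref{fact} is harmonic.
\end{prop}

\begin{proof}
The assertion about $\Phi_0=I$ is trivial. Assume it for $\Phi_i$, where $i<r$, and let $A$ and $D$ belong to $\Phi_i$. By \eqref{const} and Lemma~\ref{lem:key},
\begin{equation}\label{AK}
K^{(k)}_{i,j}=K_{\Phi_i}(\mu^kh_j^{(k)})=(-A)^kK_{\Phi_i}(h_j)\qquad(k\ge0),
\end{equation}
and these are meromorphic sections of $(\CC^n,D)$ on each coordinate domain. A change of coordinate only multiplies $A$ by a nowhere zero function. So, by fact (b), they span a holomorphic subbundle $\al_{i+1}$ defined on all of $M$. It is preserved by $A$, by \eqref{AK} and the vanishing of $K^{(i+1)}_{i,j}$. Thus it is a uniton, and $\Phi_{i+1}$ is an extended solution by Lemma~\ref{lem:add}.

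Finally, the only possible term of negative degree in
\[
\Phi_{i+1}^{-1}h_j=(I+\mu^{-1}\pi_{i+1}^\p)\,\Phi_i^{-1}h_j
\]
is $\mu^{-1}\pi_{i+1}^\p K^{(0)}_{i,j}$, which is zero by the definition of $\al_{i+1}$.
\end{proof}

\section{From harmonic maps to meromorphic data}\label{sec:all}

A. \emph{Recovering a polynomial extended solution}

\medskip

We first find the data, and then check that the formula returns the given solution.

\begin{lem}\label{lem:data}
Every polynomial extended solution $\Phi$ divides some $n\times n$ meromorphic polynomial $h$ for which $K_\Phi(h)$ is generically invertible.
\end{lem}

\begin{proof}
Let $\Phi$ have degree at most $r$, and let $E$ be the finite-dimensional space of $\C^n$-valued power series in $\mu$ modulo $\mu^{r+1}$. Since $\la=\mu/(1+\mu)$, multiplication by $\Phi$ is an endomorphism of $M\times E$. By \eqref{ext},
\[
\dbar\circ\Phi=\Phi\circ\bigl(\dbar+(1-\la)B\bigr).
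\]
So, by facts (a) and (b), its image agrees generically with a holomorphic subbundle $W$ of $(M\times E,\dbar)$.

Choose a point $p$ with $W_p=\Phi|_pE$, and a linear projection $E\to W_p$. The induced holomorphic map $W\to M\times W_p$ is the identity at $p$, so it has a meromorphic inverse by Cramer's rule. Hence $W$ has meromorphic sections $h_1,\dots,h_n$ with $h_j|_p=\Phi|_pe_j$, where $(e_j)$ is the standard basis of $\C^n$. Regard them as polynomials in $\mu$ of degree at most $r$, and let $h$ be the matrix with these columns.

At a generic point, $h=\Phi u+O(\mu^{r+1})$ for some matrix polynomial $u$ in $\mu$. As $\Phi^{-1}$ has a pole of order at most $r$, we get $\Phi^{-1}h=u+O(\mu)$. So $\Phi$ divides $h$. At $p$ we may take $u=I$, so that $K_\Phi(h)=I$ there. By Lemma~\ref{lem:key}(ii), $K_\Phi(h)$ is generically invertible.
\end{proof}

\begin{prop}\label{prop:recover}
Let $\Phi$ be a polynomial extended solution of degree at most $r$, and let $h$ be as in Lemma~\ref{lem:data}. Take as data the first $r$ coefficients of the columns $h_1,\dots,h_n$ of $h$. Then \eqref{K} and \eqref{Phi} give $\Phi_r=\Phi$.
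\end{prop}

\begin{proof}
The $\Phi_i$ exist by Proposition~\ref{prop:build}. We claim that $\Psi_i=\Phi_i^{-1}\Phi$ is a polynomial in $\la$ of degree at most $r-i$. This suffices, since then $\Psi_r=\Psi_r(1)=I$.

The claim holds for $i=0$. Suppose that $\Psi_i=U_0+\dots+\la^mU_m$ with $m=r-i\ge1$. By Lemma~\ref{lem:key}(i), both factors on the right of
\[
\Phi_i^{-1}\mu^kh_j^{(k)}=\Psi_i\cdot\bigl(\Phi^{-1}\mu^kh_j^{(k)}\bigr)
\]
are regular at $\mu=0$. So \eqref{const} gives $K^{(k)}_{i,j}=U_0K_\Phi(\mu^kh_j^{(k)})$. All these vectors lie in $\im U_0$, and those with $k=0$ span it wherever $K_\Phi(h)$ is invertible. Thus $\al_{i+1}=\im U_0$ generically.

The coefficient of $\la^m$ in $\Psi_i^*\Psi_i=I$ gives $U_0^*U_m=0$, that is, $\im U_m\perp\im U_0$. Therefore
\[
\pi_{i+1}^\p U_0=0\qquad\text{and}\qquad\pi_{i+1}U_m=0
\]
generically, and by continuity everywhere. These are the coefficients of $\la^{-1}$ and $\la^m$ in $\Psi_{i+1}=(\pi_{i+1}+\la^{-1}\pi_{i+1}^\p)\Psi_i$, so the claim holds for $i+1$.
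\end{proof}

\medskip

B. \emph{The number of factors}

\begin{prop}\label{prop:bound}
If $\phi:M\to\U(n)$ has a polynomial extended solution, then it has one of degree at most $n-1$.
\end{prop}

\begin{proof}
Among the polynomial extended solutions for $\phi$, choose $\Phi$ so that $\det\Phi$ has least degree in $\la$. Write it as \eqref{poly} with $T_r\not\equiv0$, and suppose that $r\ge n$. Let $h=H_0+\mu H_1+\cdots$ be as in Lemma~\ref{lem:data}. By Lemma~\ref{lem:key}(i), the coefficient of $\mu^{k-r}$ in $\Phi^{-1}\mu^kh^{(k)}$ vanishes for $k<r$:
\[
T_r^*H_0^{(k)}=0\qquad(0\le k<r).
\]
Let $V_k$ be the span of the columns of $H_0,\dots,H_0^{(k-1)}$. Choose a coordinate disc on which $H_0$ has no poles, $T_r$ has no zeros, and $V_1,\dots,V_n$ have constant rank. There
\[
0=V_0\subseteq V_1\subseteq\dots\subseteq V_n\subseteq\ker T_r^*\ne\C^n,
\]
so $V_k=V_{k+1}$ for some $k<n$. This bundle is closed under $\pa$ and $\dbar$, so it is a constant subspace $V\ne\C^n$, and it contains $V_1$.

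Let $\pi_V$ be the orthogonal projection onto $V$. Then $\pi_V^\p H_0$ vanishes on the disc, hence on $M$. Putting $\mu=0$ in $h=\Phi\cdot(\Phi^{-1}h)$ gives $H_0=T_0K_\Phi(h)$, and so $\pi_V^\p T_0=0$. Consequently $(\pi_V+\la^{-1}\pi_V^\p)\Phi$ is again a polynomial extended solution for $\phi$. Its determinant is $\la^{\dim V-n}\det\Phi$, contradicting the choice of $\Phi$.
\end{proof}

\medskip

C. \emph{Maps from the $2$-sphere}

\medskip

The next statement and its proof are due to Uhlenbeck \cite[Theorem~11.5]{Uhl}; see also \cite{OhVa}. The proof uses standard elliptic theory: harmonic maps into $\U(n)$ are real analytic, and the solutions of a linear elliptic system with analytic coefficients on a closed surface form a finite-dimensional space of analytic functions.

\begin{prop}\label{prop:sphere}
Every harmonic map $\phi:S^2\to\U(n)$ has a polynomial extended solution.
\end{prop}

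\begin{proof}
Fix $p\in S^2$. The system \eqref{ext} is integrable and $S^2$ is simply connected, so $\phi$ has an extended solution with $\Phi|_p=I$ for all $\la$. From \eqref{ext} and \eqref{harm},
\[
\dbar\pa\Phi=(1-\la)\Phi BA+(1-\la^{-1})\Phi AB=(\dbar\Phi)A+(\pa\Phi)B .
\]
Hence all the Fourier coefficients of $\Phi=\sum_{k\in\mathbb Z}\la^kT_k$ solve one elliptic system, $\dbar\pa T=(\dbar T)A+(\pa T)B$. Its solutions form a finite-dimensional space of analytic functions, so for some $m$ they are determined by their $m$-jets at $p$. Repeated differentiation of \eqref{ext} shows that the $m$-jet of $\Phi$ at $p$ involves only the powers $\la^k$ with $|k|\le m$. Thus $T_k=0$ for $|k|>m$, and $\la^m\Phi$ is a polynomial extended solution for $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map \eqref{fact} is harmonic by Proposition~\ref{prop:build}. Conversely, let $\phi$ be a harmonic map which has finite uniton number or is defined on $S^2$. By Lemma~\ref{lem:add} or Proposition~\ref{prop:sphere}, it has a polynomial extended solution $\Phi$. By Proposition~\ref{prop:bound}, we may take $\Phi$ of degree $r\le n-1$. Proposition~\ref{prop:recover} provides an $r\times n$ array with $\Phi_r=\Phi$, and $\phi=\phi_0\Phi_r(-1)$ is \eqref{fact}.
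\end{proof}

\section{Comparison with other formulations}\label{sec:compare}

Three further features of \cite{FSW} can be read off from the generating function.

\begin{rem}
(i) (\emph{Subbundles as data.}) If $f_j$ are meromorphic functions, then $\Phi_i$ divides $h=\sum_jf_jh_j$, and Lemma~\ref{lem:key}(i) gives
\[
K_{\Phi_i}(\mu^kh^{(k)})=\sum_jf_jK^{(k)}_{i,j}.
\]
So the unitons depend only on the holomorphic subbundle of $\CC^{rn}$ spanned by the columns of the array. Since Proposition~\ref{prop:build} allows any number of columns, we also obtain the invariant form of the theorem, \cite[Theorem~1.7]{FSW}.

(ii) (\emph{The covering condition.}) By \eqref{gen}, $\pi_i\Phi_i^{-1}=\pi_i\Phi_{i-1}^{-1}$. Hence \eqref{const} gives $\pi_iK^{(k)}_{i,j}=K^{(k)}_{i-1,j}$, and so $\pi_i\al_{i+1}=\al_i$ generically. The factorization in Proposition~\ref{prop:recover} is therefore Segal's.

(iii) (\emph{The Grassmannian model.}) For any meromorphic polynomial $\sum_s\mu^sH_s$, expansion in powers of $\la$ gives
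\[
\frac1{1-\la}\sum_s\mu^sH_s=\sum_{i\ge0}\la^i\sum_{s=0}^i\binom is H_s .
\]
The inner sums are the binomial transform by which \cite[\S4]{FSW} passes from the data to the Grassmannian model. Up to a scalar factor, that transform is the change of parameter from $\mu$ back to $\la$.
\end{rem}

\end{document}
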